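\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\sE}{\mathsf E}
\newcommand{\el}{\mathrm e}
\newcommand{\mi}{\mathrm{micro}}
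\newcommand{\Ce}{\mathbb C_{\el}}
\newcommand{\Cm}{\mathbb C_{\mi}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Existence, regularity and dislocation walls for the relaxed micromorphic model with linear growth in $\Curl P$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relaxed micromorphic model on bounded Lipschitz domains when the dislocation density enters the energy through $|\Curl P|$ to the first power. Knees, Owczarek and Neff stated the existence of minimizers in this case as an open problem. In Sobolev spaces the answer is negative. For a homogeneous isotropic ball we construct a smooth body force under which the dislocations concentrate on a surface, so that no minimizer with integrable $\Curl P$ exists. If $\Curl P$ is allowed to be a measure, the infimum is unchanged, and it is attained below a sharp limit load.

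For square integrable body forces and Lipschitz moment loads, every minimizer satisfies $u\in H^{\frac32-\epsilon}(\Omega)$ and $\sym P\in H^{\frac12-\epsilon}(\Omega)$ for all $\epsilon>0$, and $P\in L^2(\Omega)$. In the interior we prove $u\in H^2$, $\sym P\in H^1$ and $P\in BV\cap L^6$. Thus the full gradient of $P$ is locally a measure, whose singular part comes from the microrotation alone. The example shows that $BV$ cannot be replaced by $W^{1,1}$.
\end{abstract}

\section{Introduction}

The relaxed micromorphic model \cite{NGMPR} describes size effects in a solid with microstructure by two fields on a bounded domain $\Omega\subset\R^3$: the displacement $u$ and the non-symmetric microdistortion $P$. In the static case they solve
\begin{equation}\label{model}
\begin{split}
\int_\Omega\Big(&\tfrac12\ip{\Ce\sym(\D u-P)}{\sym(\D u-P)}+\tfrac12\ip{\Cm\sym P}{\sym P}\\
&+\psi(\Curl P)-\ip fu-\ip MP\Big)\dx\quad\longrightarrow\quad\min,
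\end{split}
\end{equation}
where $u$ and the tangential part of $P$ vanish on $\partial\Omega$. The only derivatives of $P$ in the energy are those contained in the dislocation density $\Curl P$. If $\psi$ is a positive definite quadratic form, the incompatible Korn inequality \cite{NPW} gives a unique minimizer in $H^1_0(\Omega)\times H_0(\Curl;\Omega)$.

Knees, Owczarek and Neff studied its regularity in the interior \cite{KONloc}, on smooth domains \cite{KONsmooth} and on Lipschitz domains \cite{KON}. The last of these papers combines inner variations with a Piola transformation. In the spirit of Savar\'e's theorem \cite{Sav}, it obtains $u\in H^{3/2-\epsilon}(\Omega)$ and $P,\Curl P\in H^{1/2-\epsilon}(\Omega)$ for uniformly convex energies of quadratic growth. Its nonlinear example is, up to constants,
\begin{equation}\label{subst}
\psi(C)=\tfrac1q|C|^q+\tfrac\delta2|C|^2,\qquad 1<q<2,\quad\delta>0.
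\end{equation}

\subsection{A version of the model with linear growth}

To leading order, the energy of a dislocation line is proportional to its length. This leads to the choice $\psi(C)=|C|$. In \cite[Section 1.1]{KON} it is described as the more realistic one, and \eqref{subst} is introduced in its place, with the comment that for $\psi(C)=|C|$ the existence of minimizers is open. Our aim is to settle this question and to develop the regularity theory of the resulting problem. Its formal Euler--Lagrange equations are
\begin{equation}\label{EL}
\begin{gathered}
\Div\sigma+f=0,\qquad\Curl m=\sigma-\Cm\sym P+M,\qquad\sigma=\Ce\sym(\D u-P),\\
|m|\le1,\qquad\Curl P=m\,|\Curl P|.
\end{gathered}
\end{equation}

Energies with linear growth in the dislocation density were used in crystal plasticity by Conti and Ortiz \cite{CO}. Garroni, Leoni and Ponsiglione \cite{GLP} derived them from discrete dislocations in the plane and observed that they permit dislocation walls. The corresponding three-dimensional Korn inequality is due to Conti and Garroni \cite{CG} and to Gmeineder and Spector \cite{GS}. Rotation fields of bounded variation appear in regimes where the elastic strain vanishes \cite{LL} or decouples from the rotation \cite{FPP}. We are not aware of earlier regularity results for minimizers of the coupled problem, or of a proof that smooth loads produce a wall in it.

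The method of \cite{KON} meets two obstacles. First, the energy is not strictly convex in $\Curl P$ or in the skew part of $P$. Second, finite energy gives only $P\in L^{3/2}$. The usual Piola transformation mixes the skew part of $P$ into the symmetric part, and may therefore produce infinite energy.

The paper is organized as follows. Sections \ref{s:back} and \ref{s:W} contain the function spaces and the assumptions on the elastic energy, which may be physically nonlinear. In Section \ref{s:ex} we admit measures $\Curl P$, show that this does not lower the infimum, and find minimizers below a limit load. Given the inequality of \cite{CG,GS}, this is the elementary part of the paper. Sections \ref{s:glob} and \ref{s:int} show that every minimizer satisfies
\[
u\in B^{3/2}_{2,\infty}(\Omega),\qquad\sym P\in B^{1/2}_{2,\infty}(\Omega),\qquad P\in L^p(\Omega)\quad(p<\tfrac94),
\]
\[
u\in H^2_\loc(\Omega),\qquad\sym P\in H^1_\loc(\Omega),\qquad P\in BV_\loc(\Omega)\cap L^6_\loc(\Omega).
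\]
The global proof uses a two-sided Piola transformation, which keeps the symmetric and skew parts separate, together with a nonlinear variation of the microrotation. The interior proof rests on an estimate for the commutator of $\Curl$ with a cut-off function. Finally, in Section \ref{s:wall} we construct $f\in C_c^\infty(\Omega)$ such that, with $M=0$, the unique minimizer has a non-zero dislocation density concentrated on a planar annulus. Hence \eqref{model} with $\psi(C)=|C|$ has in general no minimizer with $\Curl P\in L^1(\Omega)$.

\section{Background from function space theory}\label{s:back}

Throughout, $\Omega\subset\R^3$ is a bounded domain whose boundary is locally a Lipschitz graph. We write $\ip\cdot\cdot$ and $|\cdot|$ for the Euclidean scalar product and norm of vectors and matrices, and $I$ for the identity matrix. The operators $\Curl$ and $\Div$ act on rows. For a vector $b$, the matrix $b\times Q$ has the rows $b\times Q^i$. Thus $\Curl(\zeta Q)=\zeta\Curl Q+\nabla\zeta\times Q$ for scalar $\zeta$. Displacements and microdistortions are extended by zero to $\R^3$, and $\|\cdot\|_p$ is the $L^p$-norm. The letter $c$ denotes constants that may change from line to line.

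Every matrix field can be written as $P=\sym P+\Anti(a)$, where $\Anti(a)v=a\times v$. We call $a$ the microrotation. Nye's formula \cite{Nye} states that
\begin{equation}\label{nye}
\Curl\Anti(a)=\cN(\D a),\qquad\cN(G):=(\tr G)I-G^T.
\end{equation}
Expanding the scalar product gives
\begin{equation}\label{Nip}
\ip{\cN(G)}{\cN(H)}=\ip GH+\tr G\,\tr H,\qquad|G|\le|\cN(G)|\le2|G|.
\end{equation}
In particular $\cN$ is invertible, and
\begin{equation}\label{Da}
\D a=\cN^{-1}(\Curl P-\Curl\sym P)
\end{equation}
in the sense of distributions. For Sobolev fields we have the pointwise bounds
\begin{equation}\label{pointw}
|\D P|\le c\,(|\D\sym P|+|\Curl P|),\qquad|\D^2u|\le c\,|\D\sym\D u|,
\end{equation}
the second being the first for $P=\D u$.

The space of admissible microdistortions is
\[
\cX:=\big\{P\in L^1(\R^3;\R^{3\times3})\ \big|\ P=0\text{ a.e. outside }\Omega,\ \sym P\in L^2,\ \Curl P\text{ is a finite measure on }\R^3\big\}.
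\]
We write $\|\Curl P\|_\cM:=|\Curl P|(\R^3)$. For $P\in C^1(\overline\Omega)$ this equals $\int_\Omega|\Curl P|\dx+\int_{\partial\Omega}|n\times P|\,\mathrm d\cH^2$. The boundary condition is thus relaxed in the usual way for problems of linear growth. We have $H_0(\Curl;\Omega)\subset\cX$, and on this subspace $\|\Curl P\|_\cM=\int_\Omega|\Curl P|\dx$.

\begin{theorem}[Korn--Maxwell--Sobolev inequality, \cite{GS}; see also \cite{CG}]
There is $c>0$ such that $\|P\|_{3/2}\le c\,(\|\sym P\|_{3/2}+\|\Curl P\|_1)$ for all $P\in C_c^\infty(\R^3;\R^{3\times3})$.
\end{theorem}

By mollification it follows that
\begin{equation}\label{KMS}
\|P\|_{3/2}\le c\,(\|\sym P\|_2+\|\Curl P\|_\cM)\qquad\text{for all }P\in\cX.
\end{equation}
We also use Korn's inequality $\|u\|_{H^1}\le c\|\sym\D u\|_2$ on $H^1_0(\Omega;\R^3)$.

A function $Y\in L^2(\R^3)$ belongs to the Besov space $B^{1/2}_{2,\infty}(\R^3)$ if
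\begin{equation}\label{besov}
\|Y(\cdot+h)-Y\|_2^2\le c\,|h|\qquad\text{for all small }h\in\R^3.
\end{equation}
The space $B^{3/2}_{2,\infty}$ consists of the $H^1$-functions with gradient in $B^{1/2}_{2,\infty}$. On $\Omega$ we take restrictions. We have $B^s_{2,\infty}\subset H^{s-\epsilon}$ for $\epsilon>0$, and $B^{1/2}_{2,\infty}(\Omega)\subset L^p(\Omega)$ for $p<3$, see \cite{Tri}. Let $\phi_\rho(x)=\rho^{-3}\phi(x/\rho)$ be a non-negative radial mollifier supported in $\overline{B_\rho(0)}$. Since $\int\phi_\rho=1$ and $\int\nabla\phi_\rho=0$, condition \eqref{besov} implies for small $\rho$ that
\begin{equation}\label{moll}
\|Y-Y*\phi_\rho\|_2\le c\rho^{1/2},\qquad\|\D(Y*\phi_\rho)\|_2\le c\rho^{-1/2}.
\end{equation}

\section{Assumptions on the energy density $W$}\label{s:W}

The elastic energy depends on the pair of strains $Z=Z(u,P):=(\sym\D u,\sym P)$. We assume that $W:\overline\Omega\times\Sym(3)^2\to\R$ has the following properties, with constants $\kappa,L>0$, for all $x,y\in\overline\Omega$ and $Z,Z'\in\Sym(3)^2$. Here $\D W$ is the derivative with respect to $Z$.
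\begin{itemize}
\item[(W1)] $W(x,\cdot)$ is of class $C^1$, $W(x,0)=0$ and $\D W(x,0)=0$.
\item[(W2)] $|\D W(x,Z)-\D W(y,Z')|\le L\,(|Z-Z'|+|x-y|\,|Z|)$.
\item[(W3)] $\ip{\D W(x,Z)-\D W(x,Z')}{Z-Z'}\ge2\kappa|Z-Z'|^2$.
\end{itemize}
Then $W(x,Z)-\kappa|Z|^2$ is convex and non-negative, and
\begin{equation}\label{West}
|W(x,Z)-W(y,Z')|\le L|x-y|\,|Z|^2+L(|Z|+|Z'|)\,|Z-Z'|.
\end{equation}

\begin{remark}(The relaxed micromorphic model)
If $\Ce$ and $\Cm$ are symmetric and uniformly positive definite on $\Sym(3)$, and Lipschitz in $x$, then
\begin{equation}\label{Wlin}
W(x,\varepsilon,S)=\tfrac12\ip{\Ce(x)(\varepsilon-S)}{\varepsilon-S}+\tfrac12\ip{\Cm(x)S}{S}
\end{equation}
satisfies (W1)--(W3). One may add any convex function of $(\varepsilon,S)$ with Lipschitz gradient that vanishes at the origin together with its gradient.
\end{remark}

For $f\in L^2(\Omega;\R^3)$ and $M\in L^3(\Omega;\R^{3\times3})$ we define on $H^1_0(\Omega;\R^3)\times\cX$ the functional
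\[
\cE(u,P):=\int_\Omega W(x,Z(u,P))\dx+\|\Curl P\|_\cM-\int_\Omega\big(\ip fu+\ip MP\big)\dx.
\]
On skew fields the energy grows only linearly. As in perfect plasticity \cite{Tem}, the load must therefore be restricted. We put
\[
\Lambda(M):=\sup\Big\{\int_\Omega\ip MA\dx\ \Big|\ A\in C_c^\infty(\Omega;\R^{3\times3}),\ \sym A=0,\ \|\Curl A\|_1\le1\Big\}.
\]
By \eqref{KMS}, $\Lambda(M)\le c\|M-M^T\|_3$. In particular $\Lambda(M)=0$ for symmetric $M$.

\section{Existence of minimizers}\label{s:ex}

\begin{theorem}\label{t:ex}
Assume (W1)--(W3), $f\in L^2(\Omega)$ and $M\in L^3(\Omega)$.
\begin{itemize}
\item[(a)] The infima of $\cE$ over $H^1_0(\Omega)\times\cX$ and over $C_c^\infty(\Omega)\times C_c^\infty(\Omega)$ coincide. If $\Lambda(M)>1$, they equal $-\infty$.
\item[(b)] If $\Lambda(M)<1$, then $\|u\|_{H^1}+\|\sym P\|_2+\|P\|_{3/2}+\|\Curl P\|_\cM$ is bounded on each sublevel set of $\cE$, and $\cE$ has a minimizer $(u,P)$. For all $(v,Q)\in H^1_0(\Omega)\times\cX$,
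\begin{equation}\label{stab}
\kappa\|Z(v,Q)-Z(u,P)\|_2^2\le\cE(v,Q)-\cE(u,P).
\end{equation}
In particular $u$ and $\sym P$ are unique, and every minimizing sequence satisfies $u_j\to u$ in $H^1$ and $\sym P_j\to\sym P$ in $L^2$.
\end{itemize}
\end{theorem}

\subsection{Inner variations and preliminary results}

\begin{lemma}\label{l:T}
There are $\xi\in C_c^\infty(\R^3;\R^3)$ and $\rho_0>0$ such that, for $0<\rho\le\rho_0$ and $|h|\le\rho$, the map
\[
T_{\rho,h}(x):=x+\rho\,\xi(x)+h
\]
is a diffeomorphism of $\R^3$ with $T_{\rho,h}^{-1}(\overline\Omega)\subset\{x\in\Omega\mid\dist(x,\partial\Omega)>\rho\}$.
\end{lemma}

\begin{proof}
By the graph property, $\partial\Omega$ is covered by finitely many balls $B_i$, and there are unit vectors $n_i$ and $\theta,t_0>0$ such that
\begin{equation}\label{cone}
y+t(n_i+v)\notin\overline\Omega\qquad\text{if }y\in2B_i\setminus\Omega,\quad|v|\le\theta,\quad0<t\le t_0.
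\end{equation}
Choose $0\le\varphi_i\in C_c^\infty(B_i)$ with $\sum_i\varphi_i=1$ in a neighborhood $O$ of $\partial\Omega$, and put $\xi=\frac2\theta\sum_i\varphi_in_i$. For small $\rho$, the map $T_{\rho,h}$ is a diffeomorphism.

Let $\dist(x,\R^3\setminus\Omega)\le\rho$. We must show that $T_{\rho,h}(x)\notin\overline\Omega$. If $x\notin O$ and $\rho_0$ is small, then $x$ lies at a fixed positive distance from $\Omega$, and the claim is clear. If $x\in O$, choose $y\notin\Omega$ with $|x-y|\le\rho$ and put $v=\theta(x-y+h)/(2\rho)$. Then $|v|\le\theta$ and
\[
T_{\rho,h}(x)=y+\sum_i\tfrac{2\rho}\theta\varphi_i(x)(n_i+v).
\]
Add the non-zero summands one at a time. All intermediate points lie within distance $c\rho$ of $x$, so \eqref{cone} applies at each step.
\end{proof}

The matrix $F:=\D T_{\rho,h}=I+\rho\,\D\xi$ does not depend on $h$, and $|F-I|+|\D F|\le c\rho$. We define
\begin{equation}\label{piola}
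u_{\rho,h}:=u\circ T_{\rho,h},\qquad P_{\rho,h}:=F^T(P\circ T_{\rho,h})F.
\end{equation}
Without the factor $F^T$ this is the Piola transformation used in \cite{KON}. With it, the transformation commutes with taking the symmetric and the skew part. Averaging over $h$ against $\phi_\rho$ gives
\begin{equation}\label{avg}
u_\rho:=(u*\phi_\rho)\circ T_{\rho,0},\qquad P_\rho:=F^T\big((P*\phi_\rho)\circ T_{\rho,0}\big)F.
\end{equation}

\begin{lemma}\label{l:approx}
Let $(u,P)\in H^1_0(\Omega)\times\cX$. Then $(u_{\rho,h},P_{\rho,h})\in H^1_0(\Omega)\times\cX$, and
\begin{equation}\label{curlest}
\|\Curl P_{\rho,h}\|_\cM\le\|\Curl P\|_\cM+c\rho\,(\|\Curl P\|_\cM+\|P\|_1).
\end{equation}
Moreover $u_\rho,P_\rho\in C_c^\infty(\Omega)$. As $\rho\to0$, we have $u_\rho\to u$ in $H^1$, $P_\rho\to P$ in $L^{3/2}$, $\sym P_\rho\to\sym P$ in $L^2$ and $\|\Curl P_\rho\|_1\to\|\Curl P\|_\cM$. If $P$ is skew, so is $P_\rho$.
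\end{lemma}

\begin{proof}
Write $T=T_{\rho,h}$. First let $P\in C_c^\infty(\R^3)$ and put $Q=(P\circ T)F$. The Piola identity
\[
\Curl Q=\det F\,\big((\Curl P)\circ T\big)F^{-T}
\]
gives $\|\Curl Q\|_1\le(1+c\rho)\|\Curl P\|_1$. The $i$-th row of $F^TQ$ is $\sum_jF_{ji}Q^j$, and its curl is $\sum_j(F_{ji}\curl Q^j+\nabla F_{ji}\times Q^j)$. Hence $|\Curl(F^TQ)|\le(1+c\rho)|\Curl Q|+c\rho|Q|$, which proves \eqref{curlest}. For $P\in\cX$, apply this to mollifications of $P$ and use the lower semicontinuity of the total variation.

By Lemma \ref{l:T}, the fields \eqref{piola} vanish outside a compact subset of $\Omega$ that does not depend on $h$. This proves the assertions on the spaces. The convergence of $u_\rho$, $P_\rho$ and $\sym P_\rho$ follows from \eqref{avg}, because $T_{\rho,0}$ tends to the identity in $C^1$. By convexity, \eqref{curlest} also holds for $P_\rho$. Together with lower semicontinuity, this gives the convergence of $\|\Curl P_\rho\|_1$.
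\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}

Lemma \ref{l:approx} and \eqref{West} give $\cE(u_\rho,P_\rho)\to\cE(u,P)$, so the two infima coincide. If $\Lambda(M)>1$, there is a skew $A\in C_c^\infty(\Omega)$ with $\cE(0,tA)=t\,\cE(0,A)<0$ for all $t>0$. This proves (a).

Let $\Lambda(M)<1$. Suppose that $\cE(u_j,P_j)\le c$ and $t_j:=\|Z_j\|_2+\|\Curl P_j\|_\cM\to\infty$, where $Z_j=Z(u_j,P_j)$. By Korn's inequality and \eqref{KMS}, the load terms are bounded by $ct_j$. Hence $\kappa\|Z_j\|_2^2\le c(1+t_j)$. It follows that $Z_j/t_j\to0$ in $L^2$ and $\|\Curl P_j\|_\cM/t_j\to1$. A subsequence of $P_j/t_j$ converges weakly in $L^{3/2}$ to a skew field $A\in\cX$ with $\|\Curl A\|_\cM\le1$. Dividing the energy bound by $t_j$ gives $1\le\int\ip MA\dx$. But $\int\ip MA\dx\le\Lambda(M)<1$ by Lemma \ref{l:approx}. This contradiction and \eqref{KMS} show that the sublevel sets are bounded.

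The functional $\cE$ is lower semicontinuous under weak convergence of $u$ in $H^1$, of $\sym P$ in $L^2$ and of $P$ in $L^{3/2}$. So a minimizer $(u,P)$ exists. Since $\cE-\kappa\|Z\|_2^2$ is convex, we have for $0<t<1$
\[
\cE(u,P)\le(1-t)\cE(u,P)+t\,\cE(v,Q)-\kappa t(1-t)\|Z(v,Q)-Z(u,P)\|_2^2.
\]
Rearranging, dividing by $t$ and letting $t\to0$ gives \eqref{stab}. \qed

\begin{remark}\label{r:limit}
Let $\cE_{\delta,q}$ be the functional on $H^1_0(\Omega)\times H_0(\Curl;\Omega)$ with the dislocation energy \eqref{subst}. By Young's inequality, $\cE\le\cE_{\delta,q}+(q-1)|\Omega|$. On smooth pairs, $\cE_{\delta,q}\to\cE$ as $(\delta,q)\to(0,1)$. By Theorem \ref{t:ex}(a), the minimizers of $\cE_{\delta,q}$ form a minimizing sequence for $\cE$. If $\Lambda(M)<1$, their strains therefore converge strongly, and their weak limit points minimize $\cE$.
\end{remark}

\section{Global regularity on Lipschitz domains}\label{s:glob}

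In this section and the next, constants may depend on the data $\Omega$, $W$, $f$ and $M$.

\begin{theorem}\label{t:glob}
Assume (W1)--(W3) and $f\in L^2(\Omega)$. Let $M$ be Lipschitz on $\overline\Omega$ with $\Lambda(M)<1$. Then every minimizer $(u,P)$ of $\cE$ satisfies
\[
u\in B^{3/2}_{2,\infty}(\Omega),\qquad\sym P\in B^{1/2}_{2,\infty}(\Omega),\qquad P\in L^p(\Omega)\quad\text{for all }p<\tfrac94.
\]
\end{theorem}

\subsection{Preliminary results}

\begin{lemma}\label{l:energy}
Under the assumptions of Theorem \ref{t:glob}, for $|h|\le\rho\le\rho_0$,
\[
\cE(u_{\rho,h},P_{\rho,h})\le\min\cE+c\rho,\qquad\cE(u_\rho,P_\rho)\le\min\cE+c\rho.
\]
\end{lemma}

\begin{proof}
Write $T=T_{\rho,h}$, $Y=(\D u,\sym P)$ and $Y_{\rho,h}=(\D u_{\rho,h},\sym P_{\rho,h})$. Since $\sym P_{\rho,h}=F^T(\sym P\circ T)F$, we have
\begin{equation}\label{Yest}
|Y_{\rho,h}-Y\circ T|\le c\rho\,|Y\circ T|.
\end{equation}
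In particular, $Y_{\rho,h}$ vanishes a.e.\ outside $T^{-1}(\Omega)\subset\Omega$. By \eqref{West} and a change of variables, the elastic energy increases by at most $c\rho\|Y\|_2^2$. The dislocation energy is estimated in \eqref{curlest}, and $\|u\circ T-u\|_2\le c\rho\|\D u\|_2$. Finally, extend $M$ to a bounded Lipschitz function on $\R^3$. Then
\[
\int\ip M{P_{\rho,h}-P}\dx=\int\Big\langle\frac{FMF^T}{\det F}\circ T^{-1}-M,\,P\Big\rangle\dx,
\]
which is at most $c\rho\|P\|_1$ in absolute value. This proves the first inequality. The second follows by averaging over $h$, since $\cE$ is convex.
\end{proof}

The microrotation does not appear in \eqref{stab}. We control it by varying it in the direction $|a|^3a$, a test field of the kind used by Moser \cite{Mos}. The norm $|\cN(\cdot)|$ is not the Frobenius norm, and the point is that this variation still lowers the energy.

\begin{lemma}\label{l:rot}
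Let $M\in L^\infty(\Omega)$ with $\Lambda(M)<1$. Let $v\in H^1_0(\Omega)$ and $Q=S+\Anti(a)\in C_c^\infty(\Omega)$ with $S=\sym Q$, and put $d=\cE(v,Q)-\min\cE$. For $k>0$ let $\beta=\min\{|a|,k\}^3$. Then for every $\eta\in C^\infty(\overline\Omega;[0,1])$,
\[
\big\|\eta^8\beta|a|\big\|_{3/2}\le c\,\big(\|\D S\|_{L^2(\supp\eta)}^4+\|a\|_{6/5}^4+k^3d\big),
\]
where $c$ depends only on $\eta$ and $\|M\|_\infty$.
\end{lemma}

\begin{proof}
The field $\beta a$ is Lipschitz, and $\D(\beta a)=B\,\D a$ a.e. Here $B=\beta(I+3|a|^{-2}a\otimes a)$ where $0<|a|<k$, and $B=\beta I$ elsewhere. Thus $B$ is symmetric with $\beta I\le B\le4\beta I$, and $|B-\frac52\beta I|\le\frac{3\sqrt3}2\beta$. For every matrix $G$, \eqref{Nip} gives
\[
\ip{\cN(G)}{\cN(BG)}\ge\beta\Big(|G|^2+\tfrac52(\tr G)^2-\tfrac{3\sqrt3}2|\tr G|\,|G|\Big)\ge\tfrac{13}{40}\beta|G|^2\ge\tfrac1{16}\beta|\cN(G)|^2.
\]
Also $|\cN(BG)|\le8\beta|\cN(G)|$. Expanding the square, we obtain
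\begin{equation}\label{descent}
|\cN(G-tBG)|\le\big(1-\tfrac1{32}t\beta\big)|\cN(G)|\qquad\text{if }t\ge0,\quad t\beta\le2^{-10}.
\end{equation}

Put $\zeta=\eta^8$, $V=\beta|a|$, $t_0=2^{-10}k^{-3}$ and $Q'=Q-t_0\Anti(\zeta\beta a)\in\cX$. Let $G=\cN^{-1}(\Curl Q)$, so that $|G-\D a|\le c|\D S|$ by \eqref{Da}. By \eqref{nye},
\[
\Curl Q'=\cN(G-t_0\zeta BG)+t_0\,\cN\big(\zeta B(G-\D a)-\beta a\otimes\nabla\zeta\big).
\]
Hence \eqref{descent} yields
\[
|\Curl Q'|\le|\Curl Q|-\tfrac{t_0}{32}\zeta\beta|\D a|+ct_0\big(\zeta\beta|\D S|+V|\nabla\zeta|\big).
\]
The elastic energies of $(v,Q')$ and $(v,Q)$ agree, and the load terms differ by at most $ct_0\int\zeta V\dx$. Since $\cE(v,Q')\ge\cE(v,Q)-d$, it follows that
\[
\int\zeta\beta|\D a|\dx\le c\int\big(\zeta\beta|\D S|+\eta^7V\big)\dx+ck^3d.
\]
We have $|\D V|\le4\beta|\D a|$. By Sobolev's inequality, $y:=\|\zeta V\|_{3/2}$ is therefore bounded by the same right-hand side. Moreover,
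\[
\zeta\beta\le(\zeta V)^{3/4},\qquad\eta^7V\le(\zeta V)^{7/8}|a|^{1/2}.
\]
H\"older's inequality gives
\[
y\le c\,\big(y^{3/4}\|\D S\|_{L^2(\supp\eta)}+y^{7/8}\|a\|_{6/5}^{1/2}+k^3d\big),
\]
and Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:glob}}

\emph{The strains.} Lemma \ref{l:energy}, \eqref{stab} and Korn's inequality give $\|Y_{\rho,h}-Y\|_2^2\le c\rho$. By \eqref{Yest}, also $\|Y\circ T_{\rho,h}-Y\|_2^2\le c\rho$. Comparing with the case $h=0$, we get $\|Y\circ T_{\rho,h}-Y\circ T_{\rho,0}\|_2^2\le c\rho$. Now $T_{\rho,h}=T_{\rho,0}+h$. We change variables by $T_{\rho,0}$ and choose $\rho=|h|$. This gives \eqref{besov} for $Y=(\D u,\sym P)$, and hence the first two assertions.

\emph{The microrotation.} Write $P=S+\Anti(a)$ and $P_\rho=S_\rho+\Anti(a_\rho)$ with $S$ and $S_\rho$ symmetric. Since $S\in L^p$ for $p<3$, it suffices to show that
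\begin{equation}\label{weak}
|\{|a|>3k\}|\le ck^{-9/4}\qquad\text{for large }k.
\end{equation}
By \eqref{moll} and \eqref{avg}, $\|\D S_\rho\|_2\le c\rho^{-1/2}$. Apply Lemma \ref{l:rot} to $(u_\rho,P_\rho)$ with $\eta=1$, noting that $d\le c\rho$ by Lemma \ref{l:energy}. Where $|a_\rho|>k$, the function estimated in that lemma is at least $k^4$. In view of \eqref{avg}, we obtain for small $\rho$
\begin{equation}\label{level1}
|\{|a*\phi_\rho|>2k\}|\le c\,|\{|a_\rho|>k\}|\le ck^{-6}\big(\rho^{-2}+k^3\rho\big)^{3/2}.
\end{equation}

Let $\Phi(x)=-1/(4\pi|x|)$. As $a$ has compact support, $a=\sum_j\partial_j\Phi*\partial_ja$. By \eqref{Da},
\[
a=K*\Curl P+\mathcal RS.
\]
Here the entries of $K$ are linear combinations of the $\partial_j\Phi$, and $\mathcal R$ is a matrix of second-order Riesz transforms. The mean value property gives $K*\phi_\rho=K$ outside $\overline{B_\rho(0)}$, so $\|K-K*\phi_\rho\|_1=c\rho$ by scaling. Together with \eqref{moll}, this shows that $a-a*\phi_\rho$ is the sum of a function with $L^1$-norm at most $c\rho$ and a function with $L^2$-norm at most $c\rho^{1/2}$. Hence
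\begin{equation}\label{level2}
|\{|a-a*\phi_\rho|>k\}|\le c\rho/k\qquad\text{for }k\ge1.
\end{equation}
Choosing $\rho=k^{-5/4}$ in \eqref{level1} and \eqref{level2} gives \eqref{weak}. \qed

\section{Interior regularity}\label{s:int}

\begin{theorem}\label{t:int}
Under the assumptions of Theorem \ref{t:glob}, every minimizer $(u,P)$ of $\cE$ satisfies
\[
u\in H^2_\loc(\Omega),\qquad\sym P\in H^1_\loc(\Omega),\qquad P\in BV_\loc(\Omega)\cap L^6_\loc(\Omega).
\]
In particular $P\in H^s_\loc(\Omega)$ for $s<\frac25$. In $\Omega$, the measure $\Curl P$ vanishes on $\cH^2$-null sets, and its singular part is $\cN(\D^sa)$, where $a$ is the microrotation. On the jump set of $a$, with normal $\nu$ and jump $[a]$, it has the $\cH^2$-density
\begin{equation}\label{frank}
\ip{[a]}\nu\,I-\nu\otimes[a].
\end{equation}
\end{theorem}

Formula \eqref{frank} is Frank's formula for a low-angle grain boundary. Thus dislocations cannot concentrate on lines inside $\Omega$, and they can concentrate on a surface only as a boundary between two rotated grains.

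\subsection{A commutator estimate}

Repeated indices $k$ are summed from $1$ to $3$. Localizing the differentiated equations produces the term
\[
J:=\int_\Omega\ip{\partial_km}{\nabla\zeta\times\partial_kP}\dx.
\]
It cannot be estimated directly, since the energy controls $\D m$ only with the weight $|\Curl P|$. The next lemma removes every unweighted derivative of $m$ except $\Curl m$. It plays the role of the identities for the symmetric gradient in the $H^1_\loc$-estimate for the stress in perfect plasticity, due to Seregin and to Bensoussan and Frehse \cite{FS,BF}.

\begin{lemma}\label{l:comm}
For $m,P\in H^1_\loc(\Omega;\R^{3\times3})$ and $\zeta\in C_c^\infty(\Omega)$,
\[
|J|\le c\int_\Omega\Big(|\nabla\zeta|\,|\D m|\,|\Curl P|+|\Curl m|\,\big(|\nabla\zeta|\,|\D\sym P|+|\D^2\zeta|\,|P|\big)\Big)\dx.
\]
\end{lemma}

\begin{proof}
By density we may assume that $m$ and $P$ are smooth. Let $\mu$ and $p$ be corresponding rows of $m$ and $P$. We have
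\[
\partial_kp=\curl p\times e_k+\nabla p_k,\qquad\nabla\zeta\times\nabla p_k=-\curl(p_k\nabla\zeta).
\]
The term $\curl p\times e_k$ contributes at most $c\int|\nabla\zeta|\,|\D m|\,|\Curl P|\dx$ to $J$. For the other term, two integrations by parts give
\[
\int\ip{\partial_k\mu}{\nabla\zeta\times\nabla p_k}\dx=-\int\ip{\partial_k\curl\mu}{p_k\nabla\zeta}\dx=\int\big\langle\curl\mu,\,(\dv p)\nabla\zeta+(\D^2\zeta)p\big\rangle\dx.
\]
Finally, by \eqref{pointw},
\[
|\curl\mu|\,|\dv p|\le c\,|\D m|\,|\Curl P|+c\,|\Curl m|\,|\D\sym P|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:int}}

\emph{Regularization.} For $0<\delta<1$ let $\psi_\delta(C)=(\delta^2+|C|^2)^{1/2}$. Define $\cE^\delta$ on $H^1_0(\Omega;\R^3)\times H^1_0(\Omega;\R^{3\times3})$ by replacing $\|\Curl P\|_\cM$ in $\cE$ with
\[
\int_\Omega\Big(\psi_\delta(\Curl P)+\tfrac\delta2|\D P|^2\Big)\dx.
\]
The direct method gives a minimizer $(u^\delta,P^\delta)$. We have $\cE^\delta\ge\cE+\frac\delta2\|\D P\|_2^2$, and $\cE^\delta\to\cE$ on smooth pairs. By Theorem \ref{t:ex}, these minimizers form a minimizing sequence for $\cE$ as $\delta\to0$, and
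\begin{equation}\label{apriori}
\|u^\delta\|_{H^1}+\|\sym P^\delta\|_2+\|P^\delta\|_{3/2}+\|\Curl P^\delta\|_1+\sqrt\delta\,\|P^\delta\|_{H^1}\le c.
\end{equation}
Here and below, $c$ does not depend on $\delta$.

In this step and the next we omit the superscript $\delta$. We write $C=\Curl P$, $m=\D\psi_\delta(C)$ and $(\sigma,\tau)=\D W(x,Z)$. The Euler--Lagrange equations are
\begin{equation}\label{ELd}
\Div\sigma+f=0,\qquad\Curl m+\tau-\delta\Delta P=M.
\end{equation}
For fixed $\delta$, the principal part of the second equation is Lipschitz and strongly monotone in $\D P$, and $M-\tau\in L^2$. The first equation is Lipschitz and strongly monotone in $\sym\D u$, and it depends on $x$ and $\sym P\in H^1$ as in (W2). The standard difference quotient argument \cite{GM}, with Korn's inequality for the first equation, gives $u,P\in H^2_\loc(\Omega)$. Hence $\sigma,\tau,m\in H^1_\loc(\Omega)$, and \eqref{ELd} holds a.e.

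By (W2) and (W3),
\begin{equation}\label{mono}
|\D\sigma|+|\D\tau|\le c\,(|\D Z|+|Z|),\qquad\ip{\partial_k(\sigma,\tau)}{\partial_kZ}\ge\kappa|\D Z|^2-c|Z|^2.
\end{equation}
The Hessian of $\psi_\delta$ is positive semidefinite, with eigenvalues at most $1/\psi_\delta(C)\le1/|C|$. Therefore
\begin{equation}\label{weight}
|C|\,|\D m|^2\le\ip{\partial_km}{\partial_kC}.
\end{equation}

\emph{The uniform estimate.} Fix $\eta\in C_c^\infty(\Omega;[0,1])$ and put $\zeta=\eta^4$, so that $|\nabla\zeta|+|\D^2\zeta|\le c\eta^2$. Let
\[
\mathcal I:=\int\zeta\big(|\D Z|^2+|C|\,|\D m|^2+\delta|\Delta P|^2\big)\dx,
\]
which is finite by \eqref{weight}. Multiply the equations \eqref{ELd} by $\partial_k(\zeta\partial_ku)$ and $-\partial_k(\zeta\partial_kP)$, respectively, integrate by parts and add. Since $\sigma$ and $\tau$ are symmetric, the result is
\begin{align*}
\int\zeta\big(&\ip{\partial_k(\sigma,\tau)}{\partial_kZ}+\ip{\partial_km}{\partial_kC}+\delta|\Delta P|^2\big)\dx\\
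=-J&-\int\Big(\ip{\partial_k\sigma}{\partial_ku\otimes\nabla\zeta}+\ip f{\partial_k(\zeta\partial_ku)}\Big)\dx\\
&+\int\Big(\zeta\ip{\partial_kM}{\partial_kP}-\delta\ip{\Delta P}{\partial_kP}\,\partial_k\zeta\Big)\dx.
\end{align*}
By \eqref{mono} and \eqref{weight}, the left-hand side is at least $\min\{\kappa,1\}\,\mathcal I-c$. We show that each term on the right is at most $c(1+\mathcal I^{1/2})$ in absolute value.

For the terms with $\sigma$, $f$ and $\delta$, this follows from the Cauchy--Schwarz inequality, \eqref{pointw}, \eqref{apriori} and \eqref{mono}. For the term with $M$, we use $\D M\in L^\infty$ and $\int\zeta|\D P|\dx\le c\int\zeta(|\D Z|+|C|)\dx$.

For $J$ we apply Lemma \ref{l:comm}. First,
\[
\int\eta^2|\D m|\,|C|\dx\le\mathcal I^{1/2}\|C\|_1^{1/2}\le c\,\mathcal I^{1/2}.
\]
Next, \eqref{ELd} gives $|\Curl m|\le c+|\tau|+\delta|\Delta P|$. Sobolev's inequality and \eqref{mono} give $\|\eta^2\tau\|_3\le c(1+\mathcal I^{1/2})$. Thus, by \eqref{apriori},
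\begin{align*}
\int\eta^2|\Curl m|\,(|\D\sym P|+|P|)\dx\le{}&c\,(1+\|\tau\|_2)\,\mathcal I^{1/2}+c\,(1+\|\eta^2\tau\|_3)\|P\|_{3/2}\\
&+c\,\mathcal I^{1/2}\sqrt\delta\,\|P\|_{H^1}\le c\,(1+\mathcal I^{1/2}).
\end{align*}
We conclude that $\mathcal I\le c(1+\mathcal I^{1/2})$, and hence $\mathcal I\le c$.

\emph{Conclusion.} Now let $(u,P)$ be any minimizer of $\cE$, with microrotation $a$. By \eqref{stab}, $Z(u^\delta,P^\delta)\to Z(u,P)$ in $L^2$. The uniform estimate and \eqref{pointw} give $u\in H^2_\loc$ and $\sym P\in H^1_\loc$. By \eqref{Da}, $\D a$ is a locally finite measure, so $P\in BV_\loc$. The statements on $\Curl P$ follow from \eqref{nye} and the structure of $BV$-derivatives \cite[Section 3.9]{AFP}.

Finally, apply Lemma \ref{l:rot} to $(u_\rho,P_\rho)$ with $\eta\in C_c^\infty(\Omega;[0,1])$ and fixed $k$. As $\rho\to0$, we have $d\to0$, and $\D\sym P_\rho$ stays bounded in $L^2(\supp\eta)$ because $\sym P\in H^1_\loc$. Fatou's lemma gives $\|\eta^8\min\{|a|,k\}^3|a|\|_{3/2}\le c$, with $c$ independent of $k$. Letting $k\to\infty$ shows that $a\in L^6_\loc$. By Sobolev's embedding, $\sym P\in L^6_\loc$ as well. The translation differences of $P$ are locally of order $|h|$ in $L^1$ and bounded in $L^6$. By H\"older's inequality they are locally of order $|h|^{2/5}$ in $L^2$, which gives $P\in H^s_\loc$ for $s<\frac25$. \qed

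\section{Dislocation walls and non-existence in Sobolev spaces}\label{s:wall}

In this section $\Omega$ is the unit ball and $M=0$. The energy density is \eqref{Wlin} with constant isotropic tensors
\[
\mathbb C_*S=2\mu_*S+\lambda_*(\tr S)I,\qquad\mu_*>0,\quad2\mu_*+3\lambda_*>0,\qquad*\in\{\el,\mi\}.
\]
We use cylindrical coordinates $(r,\theta,z)$ with the frame $e_r,e_\theta,e_3$. We put $x'=(x_1,x_2)$, $\Pi=\{z=0\}$ and $\sE=e_3\otimes e_\theta$.

\begin{theorem}\label{t:wall}
Assume that $\lambda_\el/\mu_\el\ne\lambda_\mi/\mu_\mi$. There is $\ell_0>0$ with the following property. For every non-negative $g\in C_c^\infty(\frac12-\ell_0,\frac12+\ell_0)$ with $g\not\equiv0$, and all sufficiently small $t>0$, there is $f\in C_c^\infty(\Omega;\R^3)$ such that $\cE$ has exactly one minimizer $(u,P)$, and
\begin{equation}\label{wall}
\Curl P=t\,g(r)\,\sE\;\cH^2\llcorner\Pi.
\end{equation}
For this $f$, the infimum of $\cE$ over the pairs $(v,Q)\in H^1_0(\Omega)\times\cX$ with $\Curl Q\in L^1(\Omega)$ is not attained. Neither is the infimum over $H^1_0(\Omega)\times H_0(\Curl;\Omega)$.
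\end{theorem}

The measure \eqref{wall} is a tilt wall made of concentric edge dislocation loops. We prove minimality by constructing the field $m$ of \eqref{EL}.

\subsection{Preliminary results}

To a pair $(u,P)$ we associate the symmetric stresses
\[
\sigma=\Ce\sym(\D u-P),\qquad\Sigma=\sigma-\Cm\sym P.
\]

\begin{lemma}\label{l:cal}
Let $(u,P)\in H^1_0(\Omega)\times\cX$ satisfy $\Div\sigma+f=0$. Suppose that $m$ is Lipschitz on $\overline\Omega$, with
\[
\Curl m=\Sigma,\qquad|m|\le1,\qquad\Curl P=m\,|\Curl P|.
\]
Suppose also that $\{|m|=1\}$ lies in a compact Lebesgue null set $\Gamma$ with connected complement in $\R^3$. Then $(u,P)$ is the only minimizer of $\cE$.
\end{lemma}

\begin{proof}
Extending and mollifying $m$, we see that $\int_\Omega\ip\Sigma Q\dx=\int_{\overline\Omega}\ip m{\mathrm d\Curl Q}$ for all $Q\in\cX$. For $Q=P$ this equals $\|\Curl P\|_\cM$. Since $\D W=(\sigma,-\Sigma)$, (W3) and $\Div\sigma=-f$ give
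\[
\cE(v,Q)-\cE(u,P)\ge\kappa\|Z(v,Q)-Z(u,P)\|_2^2+\|\Curl Q\|_\cM-\int_{\overline\Omega}\ip m{\mathrm d\Curl Q}\ge0.
\]
If $(v,Q)$ is another minimizer, then $v=u$ and $Q-P=\Anti(a)$ for some $a$. Moreover $\Curl Q$, like $\Curl P$, is concentrated on $\Gamma$. By \eqref{Da}, $a$ is constant on $\R^3\setminus\Gamma$. As $a$ vanishes outside $\Omega$, we get $a=0$.
\end{proof}

Next we compute the elastic field of a prescribed wall.

\begin{lemma}\label{l:wall}
Let $g\in C_c^\infty(\frac14,\frac34)$. There are $(u^1,P^1)\in H^1_0(\Omega)\times\cX$, with stresses $\sigma^1$ and $\Sigma^1$, and a Lipschitz field $m^1$ on $\overline\Omega$ such that
\[
\Curl P^1=g(r)\,\sE\;\cH^2\llcorner\Pi,\qquad\Div\sigma^1=0,\qquad\Curl m^1=\Sigma^1.
\]
Moreover $m^1=b(r)\sE+R$, where $b\in C^\infty((0,1))$, $|R|\le c|z|$ and $|\ip R\sE|\le cz^2$.
\end{lemma}

\begin{proof}
Let $\gamma(x')=-\int_r^1g(s)\,\mathrm ds$. Let $\varrho\in C_c^\infty(-\frac12,\frac12)$ be even and equal to $1$ near $0$. Denote by $G$ the pointwise gradient, off $\Pi$, of
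\[
\tfrac12\varrho(z)\big(\sgn(z)\,\gamma\,e_3-|z|\nabla\gamma\big).
\]
It has compact support in $\Omega$, and near $\Pi$ it equals
\[
G=\tfrac12\sgn(z)\,(e_3\otimes\nabla\gamma-\nabla\gamma\otimes e_3)-\tfrac12|z|\,\D^2\gamma.
\]
Thus $S^0:=\sym G$ is Lipschitz, together with all its derivatives with respect to $x'$. Since $G$ is a gradient off $\Pi$, its jump gives
\[
\Curl G=e_3\otimes(e_3\times\nabla\gamma)\,\cH^2\llcorner\Pi=g\,\sE\;\cH^2\llcorner\Pi.
\]

For $*\in\{\el,\mi\}$ let $w_*\in H^1_0(\Omega)$ solve the Lam\'e system
\[
\Div\sigma_*=0,\qquad\sigma_*:=\mathbb C_*(S^0+\sym\D w_*).
\]
Put $u^1=w_\mi-w_\el$ and $P^1=G+\D w_\mi$. Then $\Curl P^1=\Curl G$, $\sigma^1=-\sigma_\el$ and $\Sigma^1=-\sigma_\el-\sigma_\mi$. Both stresses are divergence-free.

We apply elliptic regularity for systems with constant coefficients \cite{GM}. Near $\partial\Omega$, the functions $w_*$ are smooth up to the boundary. In the interior, every $x'$-derivative of $w_*$, of any order including zero, solves a Lam\'e system with bounded right-hand side. It therefore lies in $W^{2,p}_\loc$ for all $p<\infty$, and so in $C^1$. Hence all second derivatives of these functions are locally bounded, except possibly $\partial_z^2$. The system expresses $\partial_z^2$ through the others. Thus $\Sigma^1$ and all its $x'$-derivatives are Lipschitz on $\overline\Omega$.

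By uniqueness, $w_*$ is equivariant under rotations about the $z$-axis and under reflection in $\Pi$. So on $\Pi$ we have $\Sigma^1_{13}=\Sigma^1_{23}=0$, and $\Sigma^1_{33}$ is a smooth radial function $\Sigma_0(r)$. Define
\[
b(r)=\frac1r\int_0^rs\,\Sigma_0(s)\,\mathrm ds,\qquad R(x',z)=-e_3\times\int_0^z\Sigma^1(x',s)\,\mathrm ds.
\]
The field $b(r)e_\theta=(-x_2,x_1,0)\int_0^1s\,\Sigma_0(sr)\,\mathrm ds$ is smooth, and $\Curl(b\sE)=\Sigma_0\,e_3\otimes e_3$. The field $R$ is Lipschitz, and $\Div\Sigma^1=0$ gives $\Curl R=\Sigma^1-\Sigma_0\,e_3\otimes e_3$. Hence $m^1=b\sE+R$ has curl $\Sigma^1$, and clearly $|R|\le c|z|$. Finally,
\[
\ip R\sE=-\int_0^z\ip{\Sigma^1e_r}{e_3}\,\mathrm ds.
\]
The integrand is Lipschitz and vanishes on $\Pi$, so $|\ip R\sE|\le cz^2$.
\end{proof}

It remains to find a smooth field whose modulus reaches $1$ on the wall. Let $\chi(r,z)$ and $\varphi(r,z)$ be smooth, with compact support in $\Omega$ away from the axis. Put
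\[
m[\chi,\varphi]:=\Anti(\nabla\chi)+\D(\varphi e_\theta).
\]
By \eqref{nye},
\begin{equation}\label{mcurl}
\Curl m[\chi,\varphi]=(\Delta\chi)I-\D^2\chi.
\end{equation}
In the cylindrical frame, with subscripts denoting derivatives,
\begin{equation}\label{mframe}
m[\chi,\varphi]=\chi_r\,\sE+(\varphi_z-\chi_r)\,e_\theta\otimes e_3+(\varphi_r+\chi_z)\,e_\theta\otimes e_r-\Big(\chi_z+\frac\varphi r\Big)e_r\otimes e_\theta.
\end{equation}
Let $s=r-\frac12$ and $\ell=(s^2+z^2)^{1/2}$, and let $U$ be the solid torus $\{\ell\le10^{-3}\}$.

\begin{lemma}\label{l:smooth}
There are $\ell_0\in(0,10^{-3})$ and smooth $\chi^0,\varphi^0$ supported in $U$ such that $m^0:=m[\chi^0,\varphi^0]$ equals $\sE$ on $\Pi\cap\{\ell\le\ell_0\}$. Moreover, if we write $m^0=\alpha\sE+m^\perp$ with $\ip{m^\perp}\sE=0$, then
\[
\alpha^2+2|m^\perp|^2\le1-2z^2\qquad\text{in }U.
\]
\end{lemma}

\begin{proof}
Since $\int_0^1\mathrm d\ell/\ell$ diverges, there are $\ell_0>0$ and a smooth non-decreasing function $\vartheta(\ell)$ with $\vartheta=0$ for $\ell\le\ell_0$, $\vartheta=1$ for $\ell\ge10^{-3}$, and $\ell\vartheta'\le\frac1{12}$. Put
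\[
\omega=(1-\vartheta^2)(1-100z^2),\qquad\chi^0=s\omega,\qquad\varphi^0=z\omega.
\]
By \eqref{mframe}, $\alpha=\omega+s\omega_r$. Up to sign, the three components of $m^\perp$ are
\[
z\omega_z-s\omega_r,\qquad z\omega_r+s\omega_z,\qquad s\omega_z+z\omega/r.
\]
On $\Pi\cap\{\ell\le\ell_0\}$ we have $\omega=1$ and $\nabla\omega=0$, so $m^0=\sE$ there.

In $U$ we have $0\le\omega\le1$, $s\omega_r\le0$ and $r\ge\frac13$. With $d=\ell|\nabla\omega|$, it follows that
\[
\alpha^2\le\omega^2+d^2,\qquad|m^\perp|^2\le2d^2+(d+3|z|)^2\le4d^2+18z^2.
\]
Also $d\le\frac16\vartheta+\frac15|z|$, so $9d^2\le\frac12\vartheta^2+z^2$. Finally,
\[
1-\omega^2\ge1-\omega\ge\max\{\vartheta^2,100z^2\}\ge\tfrac12\vartheta^2+50z^2.
\]
Altogether, $\alpha^2+2|m^\perp|^2\le\omega^2+9d^2+36z^2\le1-13z^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:wall}}

Take $\ell_0$, $\chi^0$, $\varphi^0$ and $m^0$ from Lemma \ref{l:smooth}. For the given $g$, take $u^1$, $P^1$ and $m^1=b\sE+R$ from Lemma \ref{l:wall}.

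\emph{The field $m$.} Choose smooth $\chi^1(r,z)$ and $\varphi^1(r,z)$, compactly supported in $\Omega$ away from the axis, such that near $U$
\[
\chi^1=-\int_{1/2}^rb(r')\,\mathrm dr',\qquad\varphi^1=-z\,b(r).
\]
By \eqref{mframe}, in $U$ we have
\[
m[\chi^1,\varphi^1]=-b\,\sE-zb'\,e_\theta\otimes e_r+\frac{zb}r\,e_r\otimes e_\theta.
\]
So $\tilde m:=m^1+m[\chi^1,\varphi^1]$ is Lipschitz on $\overline\Omega$, and in $U$ it satisfies $|\tilde m|\le c|z|$ and $|\ip{\tilde m}\sE|\le cz^2$. Put $m=m^0+t\tilde m$. For small $t>0$, Lemma \ref{l:smooth} gives
\[
|m|^2\le(|\alpha|+ctz^2)^2+2|m^\perp|^2+2c^2t^2z^2\le1-z^2\qquad\text{in }U.
\]
Outside $U$ we have $|m|\le ct<1$. Hence $|m|\le1$, and $\{|m|=1\}$ lies in the closed annulus $\Gamma=U\cap\Pi$, whose complement in $\R^3$ is connected. Moreover $m=\sE$ on $\Pi\cap\{\ell\le\ell_0\}$. With $\chi=\chi^0+t\chi^1$, \eqref{mcurl} gives
\begin{equation}\label{mtotal}
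\Curl m=(\Delta\chi)I-\D^2\chi+t\Sigma^1.
\end{equation}

\emph{The minimizer and the load.} Let $k_*=2\mu_*/(2\mu_*+\lambda_*)$. By assumption, $k_\mi\ne k_\el$. Put
\[
v_*=\frac{\nabla\chi}{(k_\mi-k_\el)(2\mu_*+\lambda_*)}\in C_c^\infty(\Omega;\R^3).
\]
Then
\[
\mathbb C_*\sym\D v_*=\frac{(\Delta\chi)I-k_*\big((\Delta\chi)I-\D^2\chi\big)}{k_\mi-k_\el}.
\]
Define
\[
u=v_\el+v_\mi+tu^1,\qquad P=\D v_\mi+tP^1,\qquad f=-\frac{\nabla\Delta\chi}{k_\mi-k_\el}\in C_c^\infty(\Omega;\R^3).
\]
The stresses of this pair are
\[
\sigma=\Ce\sym\D v_\el+t\sigma^1,\qquad\Sigma=(\Delta\chi)I-\D^2\chi+t\Sigma^1.
\]
The fields $(\Delta\chi)I-\D^2\chi$ and $\sigma^1$ are divergence-free, so $\Div\sigma+f=0$. By \eqref{mtotal}, $\Curl m=\Sigma$. The measure $\Curl P$ is given by \eqref{wall}. Since $g\ge0$ and $m=\sE$ on the support of this measure, $\Curl P=m|\Curl P|$. By Lemma \ref{l:cal}, $(u,P)$ is the only minimizer of $\cE$.

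The two smaller classes in the theorem contain the smooth compactly supported pairs. By Theorem \ref{t:ex}(a), a minimizer in either class would minimize $\cE$ over $H^1_0(\Omega)\times\cX$. It would then equal $(u,P)$, which belongs to neither class. \qed

\begin{remark}
The condition on the moduli is necessary. If the two ratios agree, then $\Ce=\gamma\,\Cm$ with a constant $\gamma>0$. Let $w\in H^1_0(\Omega)$ solve $-\Div\Cm\sym\D w=f$. Lemma \ref{l:cal} with $m=0$ shows that $((1+\gamma^{-1})w,\D w)$ is the unique minimizer. In that case no body force creates any dislocations.
\end{remark}

\begin{remark}
In Theorem \ref{t:wall}, the field $P$ differs from $tG$ by a field in $H^1(\Omega)$. It therefore jumps across the wall, and belongs neither to $W^{1,1}_\loc(\Omega)$ nor to $H^{1/2}_\loc(\Omega)$. So the $BV$-regularity in Theorem \ref{t:int} cannot be improved to $W^{1,1}$. By Remark \ref{r:limit}, the dislocation densities of the minimizers for \eqref{subst} are unbounded in $L^p_\loc(\Omega)$ for every $p>1$ as $(\delta,q)\to(0,1)$. Thus the estimate for $\Curl P$ in \cite{KON} cannot be uniform in this limit.

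We do not claim that the exponents $\frac94$, $6$ and $\frac25$ in Theorems \ref{t:glob} and \ref{t:int} are optimal. We also leave open the borderline case $\Lambda(M)=1$, and whether the microrotation is unique for all admissible loads.
\end{remark}

\end{document}
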